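\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Aspherical symplectic Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed aspherical K\"ahler manifold with $c_1=0$ is finitely covered by a torus, and the known symplectic $4$-manifolds with $c_1=0$ have virtually solvable fundamental group. We show that from dimension six on, closed aspherical symplectic manifolds with $c_1=0$ obey no such restriction. In dimension six we identify the linear torus bundles over hyperbolic surfaces that carry such a structure, linear on the fibers: they are those with maximal monodromy. In every even dimension at least eight we give examples whose fundamental groups have no nontrivial amenable normal subgroup. We also give an example with property (T), and show that in dimension fourteen the diffeomorphism problem for these manifolds is unsolvable.
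\end{abstract}
\maketitle

\section{Introduction}

We call a closed symplectic manifold \emph{Calabi--Yau} if its integral first Chern class vanishes. The simplest example is a torus. By the Beauville--Bogomolov decomposition \cite{Be}, it is the only aspherical K\"ahler example up to finite covers. Dropping the K\"ahler condition admits nilmanifolds, such as the Kodaira--Thurston manifold \cite{Th}, and various solvmanifolds. In dimension four, Bauer \cite{Ba} and Li \cite{Li} bounded the Betti numbers, and Friedl and Vidussi \cite{FV} obtained strong restrictions on the fundamental group. The known aspherical examples in that dimension are torus bundles over the torus.

In higher dimensions the fundamental group alone is unrestricted: Fine and Panov \cite{FP2} realized every finitely presented group in dimension six. Their manifolds come from twistor spaces and are filled with symplectic spheres, whose positive curvature offsets the negative curvature of a hyperbolic base. This leaves the question of whether the low dimensional picture persists when there are no spheres. Must an aspherical symplectic Calabi--Yau manifold have virtually solvable fundamental group, as do all the earlier examples known to us? Can such manifolds be classified?

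In this article we answer both questions in the negative. The positivity that spheres would have supplied comes instead from the Chern class of a flat symplectic vector bundle.

\begin{definition}
Let $\Sigma$ be a closed oriented surface of genus $h\geq2$, and let $\rho:\pi_1\Sigma\to\Sp(2m,\R)$ be a representation with flat symplectic vector bundle $V_\rho$. The \emph{Toledo number} of $\rho$ is $\tau(\rho)=\langle c_1(V_\rho),[\Sigma]\rangle$. We say $\rho$ is \emph{maximal} if $|\tau(\rho)|=m(h-1)$.
\end{definition}

The name refers to the Milnor--Wood inequality $|\tau(\rho)|\leq m(h-1)$; see \cite{BIW}. For $\rho:\pi_1B\to\GL(2m,\Z)$ we write $X_\rho=(\widetilde B\times T^{2m})/\pi_1B$ for the associated torus bundle over $B$. Our first theorem is the following.

\begin{theorem}\label{thm:main}
Let $\Sigma$ have genus at least two and let $\rho:\pi_1\Sigma\to\GL(4,\Z)$. The following are equivalent.
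\begin{enumerate}
\item The representation $\rho$ preserves a linear symplectic form on $\R^4$ for which it is maximal.
\item The manifold $X_\rho$ has a symplectic form with $c_1=0$ that restricts to a translation invariant symplectic form on each fiber.
\end{enumerate}
Such representations exist in infinitely many genera. Hence in every even dimension at least six there are infinitely many homotopy types of aspherical symplectic Calabi--Yau manifolds with nonamenable fundamental group.
\end{theorem}

\begin{remark}
Our six-manifolds are the smooth manifolds underlying Kuga's families of abelian surfaces over Shimura curves \cite{Sa}. These are K\"ahler, and the base and the fibers contribute equally to their canonical class. Reversing the sign of the form along the fibers makes the two contributions cancel. A similar reversal along twistor fibers underlies the examples of Reznikov \cite{Re} and Fine--Panov \cite{FP1}. The method gives nothing in dimension four, where the question remains open.
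\end{remark}

\subsection{Higher dimensions}

One might hope to repair the picture by allowing torus bundles over arbitrary bases. From dimension eight on this fails too.

\begin{theorem}\label{thm:radical}
In every even dimension at least eight there is an aspherical symplectic Calabi--Yau manifold whose fundamental group has no nontrivial amenable normal subgroup.
\end{theorem}

We do not know whether such a manifold exists in dimension six. Unlike solvmanifolds, aspherical symplectic Calabi--Yau manifolds also need not have a finite cover with positive first Betti number.

\begin{theorem}\label{thm:T}
There is an aspherical symplectic Calabi--Yau manifold of dimension $40$ whose fundamental group has Kazhdan's property (T).
\end{theorem}

\subsection{Formulation as a decision problem}

The failure of classification can be made precise. Manifolds are given to an algorithm as smooth triangulations.

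\begin{theorem}\label{thm:undec}
No algorithm decides whether two aspherical symplectic Calabi--Yau manifolds of dimension $14$ are diffeomorphic. The same holds for homotopy equivalence.
\end{theorem}

The proof adapts the use of Mihailova subgroups to produce undecidable problems for extensions of free abelian groups, as in \cite{Zi,BMV}.

\section{Torus bundle models}

All of our manifolds are obtained from two models, a flat bundle and a gluing map.

\subsection{Flat bundles}\label{s:flat}

Let $(B,\omega_B)$ be a closed symplectic manifold. Let $\Lambda$ be a lattice in a symplectic vector space $(V,\omega_0)$, and let $\rho$ be a representation of $\pi_1B$ on $V$ preserving both $\Lambda$ and $\omega_0$. No integrality is required of $\omega_0$. The product form $\omega_B+\omega_0$ on $\widetilde B\times V/\Lambda$ descends to a symplectic form on $X_\rho$. Write $p:X_\rho\to B$ for the projection.

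\begin{lemma}\label{l:flat}
We have $c_1(X_\rho)=p^*\big(c_1(B)+c_1(V_\rho)\big)$ and $\pi_1X_\rho=\Lambda\rtimes\pi_1B$. If $B$ is aspherical, so is $X_\rho$.
\end{lemma}

\begin{proof}
The tangent bundle is the symplectically orthogonal sum $p^*TB\oplus p^*V_\rho$. The universal cover is $\widetilde B\times V$, with deck group $\Lambda\rtimes\pi_1B$.
\end{proof}

Replacing $\omega_0$ by $-\omega_0$ changes the sign of $c_1(V_\rho)$. When $B$ is a surface of genus $h$ we choose the sign so that $\tau(\rho)\geq0$. Then $c_1(X_\rho)$ is Poincar\'e dual to $c(\rho)$ times a fiber, where
\begin{equation}\label{e:c}
c(\rho)=2-2h+\tau(\rho).
\end{equation}

\subsection{Summing with a shear}\label{s:sum}

Suppose $B$ is a surface of genus at least two and $c=c(\rho)\geq1$. Remove $c$ disjoint open disks from $B$ to obtain $B^\circ$, and set $P=p^{-1}(B^\circ)$. Near each boundary component of $P$ there are flat coordinates
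$$(s,t,x)\in(-\delta,\delta)\times\R/\Z\times V/\Lambda,\qquad \omega=ds\wedge dt+\omega_0,$$
in which $P=\{s\leq0\}$. Fix a nonzero linear form $\ell$ on $V$ taking integer values on $\Lambda$, and define $v\in V$ by $\iota_v\omega_0=\ell$. Consider
$$\Psi(s,t,x)=(-s,\,-t+\ell(x),\,x+sv).$$
This diffeomorphism is symplectic, since
$$\Psi^*\omega=-ds\wedge(-dt+\ell)+\omega_0+ds\wedge\iota_v\omega_0=\omega.$$
Gluing two copies of $P$ by $\Psi$ along each pair of corresponding boundary components gives a closed symplectic manifold $Z_\rho$. It is a symplectic sum in the sense of Gompf \cite{Go}, taken with a nonstandard framing.

\begin{lemma}\label{l:sum}
The manifold $Z_\rho$ is aspherical and $c_1(Z_\rho)=0$.
\end{lemma}

\begin{proof}
The manifold $P$ is aspherical and its boundary tori are $\pi_1$-injective. So $Z_\rho$ is a graph of aspherical spaces with injective edge groups, and is aspherical.

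Trivialize $TB^\circ$ near the boundary by $(\partial_s,\partial_t)$, and $V_\rho$ by the flat coordinates. Relative to these trivializations the line bundle $TB^\circ\otimes\det V_\rho$ has degree
$$\chi(B^\circ)+\tau(\rho)=2-2h-c+\tau(\rho)=0.$$
Thus the constant trivializations of $\det TP$ in the coordinates $(s,t,x)$ extend simultaneously over $P$. The derivative of $\Psi$ is a constant symplectic matrix and the symplectic group is connected. Therefore $\Psi$ preserves these trivializations up to homotopy, and they glue.
\end{proof}

\section{Monodromy with large Chern class}

We now look for representations to feed into these models. By the Milnor--Wood inequality, $c(\rho)\leq(m-2)(h-1)$. So in rank four we must attain the bound exactly, while in higher rank there is room to spare.

\subsection{Rank four}

\begin{prop}\label{p:four}
For infinitely many $h\geq 2$ the surface group of genus $h$ has a faithful maximal representation in $\Sp(4,\R)$ that preserves a lattice.
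\end{prop}

\begin{proof}
This is the classical monodromy of a Shimura curve; we include the verification. Let $D$ be the quaternion algebra over $\Q$ with $i^2=-1$, $j^2=3$ and $ij=-ji$. It is a division algebra, since $3$ is not a sum of two rational squares, and $D\otimes\R\cong M_2(\R)$. Choose this isomorphism so that $i$ maps to $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Let $\Lambda$ be the order spanned by $1,i,j,ij$. Its elements of reduced norm one form a cocompact lattice in $\SL(2,\R)$ \cite{BH}. Take a torsion free subgroup $\Gamma$ of finite index. It is the fundamental group of the closed surface $\Sigma=\Gamma\backslash\mathbb H^2$, whose genus $h$ grows with the index.

Let $\rho$ be the action of $\Gamma$ on $V=M_2(\R)$ by left multiplication. It is faithful and preserves $\Lambda$. Denoting the columns of a matrix $x$ by $x_1,x_2$, it also preserves
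$$\omega_0(x,y)=\det(x_1,y_1)+\det(x_2,y_2).$$
Thus $V_\rho=E\oplus E$ symplectically, where $E$ is the flat plane bundle defined by $\Gamma\subset\SL(2,\R)$. The bundle of lines in $E$ is $\Gamma\backslash(\mathbb H^2\times\partial\mathbb H^2)$, the unit tangent bundle of $\Sigma$. Hence $2\deg E=\pm(2h-2)$ and $|\tau(\rho)|=2(h-1)$.
\end{proof}

\subsection{Rank at least six}

We use the following standard facts about the universal cover $\widetilde{\Sp}(2m,\R)$; see \cite{BG,BIW}. It carries a homogeneous quasimorphism $\rot$, the rotation number, which restricts to the standard isomorphism $\pi_1\Sp(2m,\R)\to\Z$. The rotation number is additive under direct sums and bounded on commutators. For $m=1$ it lies in $\frac12+\Z$ on every lift of a matrix of trace $-2$. Finally, if $\rho$ sends standard generators of a surface group to $A_i,B_i$, then for any choice of lifts
$$|\tau(\rho)|=\Big|\rot\Big(\prod_i[\widetilde A_i,\widetilde B_i]\Big)\Big|.$$

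\begin{prop}\label{p:six}
For each $m\geq3$ there are a closed surface $\Sigma$ of genus at least two and a surjection $\rho:\pi_1\Sigma\to\Sp(2m,\Z)$ with $c(\rho)\geq1$.
\end{prop}

\begin{proof}
In $\SL(2,\Z)$ we have
$$\left[\begin{pmatrix}1&1\\1&2\end{pmatrix},\begin{pmatrix}1&-1\\-1&2\end{pmatrix}\right]=-\begin{pmatrix}1&0\\6&1\end{pmatrix}.$$
Let $A,B\in\Sp(2m,\Z)$ be the direct sums of $m$ copies of the two matrices on the left. For a symmetric matrix $S$ put $U(S)=\left(\begin{smallmatrix}I&0\\S&I\end{smallmatrix}\right)$. Then $[A,B]=-U(6I)$ and $|\rot[\widetilde A,\widetilde B]|\geq m/2$.

Let $d\geq 3$ be odd. In the free group on $a,b$, the element $[a,b]^d$ is a product of $(d+1)/2$ commutators \cite{Cu}. Indeed the permutations $n\mapsto n+1$ and $n\mapsto-n$ of $\Z/d$ have a $d$-cycle as commutator. They therefore define a $d$-fold cover of the one-holed torus with connected boundary, and this cover has genus $(d+1)/2$.

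On the other hand, $[A,B]^{-d}=-U(-6dI)$ is a product of $k$ commutators in $\Sp(2m,\Z)$, with $k$ independent of $d$. The factor $-I$ needs only a fixed number, because $\Sp(2m,\Z)$ is perfect for $m\geq3$. For the other factor, note that the commutator of $\operatorname{diag}(Q^{-T},Q)$ with $U(S)$ is $U(QSQ^T-S)$. Taking $Q=I+E_{ab}$ and $S=-3d(E_{ab}+E_{ba})$, with $a\neq b$, gives $U(-6dE_{aa})$. So $m$ further commutators suffice.

The relation $[A,B]^d[A,B]^{-d}=I$ now defines a representation of the surface group of genus $(d+1)/2+k$. Add one handle for each element $G$ of a fixed finite generating set of $\Sp(2m,\Z)$, sending its two generators to $G$ and $I$. The resulting representation $\rho$ is surjective, and the genus is $h=d/2+O(1)$.

The product of the lifted commutators is $[\widetilde A,\widetilde B]^d$ times a bounded number of commutators. Hence $|\tau(\rho)|\geq md/2-O(1)$. By \eqref{e:c}, $c(\rho)\geq(m-2)d/2-O(1)$, which is positive for large $d$.
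\end{proof}

\subsection{A base of higher rank}

\begin{prop}\label{p:rank}
There is a torsion free cocompact lattice $\Gamma\subset\SU(2,2)$ whose action on $V=(\C^4)^4$ preserves a lattice.
\end{prop}

\begin{proof}
Let $D$ be the central division algebra of degree four over $\Q(i)$ with local invariants $\frac14$ and $-\frac14$ at the two primes above $5$, and $0$ elsewhere. Its corestriction to $\Q$ is split, so it has an involution $*$ of the second kind \cite[Theorem 3.1]{KMRT}.

On $D\otimes\R=M_4(\C)$ this involution has the form $x^*=H^{-1}\bar x^TH$ for an invertible Hermitian matrix $H$. Replacing $*$ by $x\mapsto a^{-1}x^*a$, where $a=a^*$, replaces $H$ by $Ha$. Rational such elements $a$ are dense among the real ones, so we may assume that $H$ has signature $(2,2)$.

The $\Q$-group $\{x^*x=1,\ \mathrm{Nrd}\,x=1\}$ then has real points $\SU(2,2)$. It has no nontrivial rational unipotent elements, because $D$ is a division algebra. Its arithmetic subgroups are therefore cocompact \cite{BH}. Choose a torsion free one contained in an order $\Lambda\subset D$. It preserves the lattice $\Lambda\subset M_4(\C)=(\C^4)^4$ under left multiplication.
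\end{proof}

\section{Building Calabi--Yau manifolds from flat bundles}

We first prove all of Theorem \ref{thm:main} except the implication from (2) to (1).

\begin{proof}[Proof of Theorem \ref{thm:main}, existence]
If $\rho$ is maximal of rank four then $c(\rho)=2-2h+2(h-1)=0$. The form of section \ref{s:flat} thus satisfies (2). Proposition \ref{p:four} supplies such $\rho$ for infinitely many $h$, and products with tori give the higher dimensions.

Each of these fundamental groups is an extension of the surface group of genus $h$ by an abelian group, so it is nonamenable. A hyperbolic surface group has no nontrivial amenable normal subgroup. It is therefore the quotient of the fundamental group by its largest amenable normal subgroup, and $h$ is a homotopy invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
Take $\rho$ from Proposition \ref{p:six}. By Lemma \ref{l:sum}, $Z_\rho$ is an aspherical Calabi--Yau manifold of dimension $2m+2$. Its fundamental group $\pi$ is that of a graph of groups. There are two vertex groups $G_i=\Lambda_i\rtimes\pi_1B^\circ$, and the edge groups are isomorphic to $\Z^{2m+1}$.

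Use one edge to place both $G_1$ and $G_2$ in $\pi$. Its edge group contains $\Lambda_1$ and $\Lambda_2$. By the formula for $\Psi$, the intersection $\Lambda_1\cap\Lambda_2$ is the kernel of $\ell$, which has corank one in each lattice.

Let $N\subset\pi$ be an amenable normal subgroup. The free group $\pi_1B^\circ$ is nonabelian, so $N\cap G_1$ projects trivially to it and lies in $\Lambda_1$. Then $N\cap G_1$ lies in the edge group, hence in $N\cap G_2\subset\Lambda_2$. Thus $N\cap G_1$ is an $\Sp(2m,\Z)$-invariant subgroup of $\Lambda_1$ of rank less than $2m$. By irreducibility it is trivial, and by symmetry so is $N\cap G_2$.

It follows that $N$ acts freely on the Bass--Serre tree. So $N$ is free, and being amenable it is trivial or infinite cyclic. Suppose it is infinite cyclic with generator $n$. Then $n$ commutes with a subgroup $G'\subset G_1$ of index at most two. If $w$ is the vertex stabilized by $G_1$, then $G'$ fixes both $w$ and $nw\neq w$. Hence $G'$ fixes an edge and is abelian, which is a contradiction.
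\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Take $\Gamma$, $H$ and $\Lambda$ from Proposition \ref{p:rank}. The symmetric space of $\SU(2,2)$ is the domain of $H$-positive $2$-planes in $\C^4$. Its quotient $B$ by $\Gamma$ is a closed aspherical K\"ahler manifold of real dimension eight.

The flat bundle $E$ with fiber $\C^4$ splits as $S\oplus S^\perp$, where $S$ is tautological, and $TB=\operatorname{Hom}(S,S^\perp)$. Put $\sigma=c_1(S)$. Since $\det E$ is trivial we have $c_1(S^\perp)=-\sigma$, and so $c_1(B)=-4\sigma$.

Let $\omega_H=\pm\operatorname{Im}H$, with the sign chosen so that multiplication by $i$ is compatible with $\omega_H$ on positive subspaces. A compatible complex structure on $(E,\omega_H)$ is then $i$ on $S$ and $-i$ on $S^\perp$. Hence $c_1(E,\omega_H)=2\sigma$.

Give $V=(\C^4)^4$ the invariant form $\omega_H\oplus\omega_H\oplus\omega_H\oplus(-\omega_H)$. The associated flat bundle has first Chern class $4\sigma$. By Lemma \ref{l:flat} the torus bundle is an aspherical Calabi--Yau manifold of dimension $8+32=40$.

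Its fundamental group $\Lambda\rtimes\Gamma$ is a lattice in $V\rtimes\SU(2,2)$. If a connected simple Lie group $G$ of real rank at least two acts linearly on a vector space $V$ without nonzero fixed vectors, then $V\rtimes G$ has property (T), and so do its lattices \cite{Va,BHV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Let $F$ be the free group on $a,b$. The Adian--Rabin construction gives a recursive sequence of finite presentations $Q=\langle a,b\mid r_1,\dots,r_q\rangle$ for which triviality is undecidable, and such that each nontrivial $Q$ contains a group with unsolvable word problem \cite{Mi}. In particular each nontrivial $Q$ is infinite and not free.

The Mihailova subgroup $M_Q\subset F\times F$ consists of the pairs with equal images in $Q$. It is generated by the $k=q+2$ elements $(a,a)$, $(b,b)$ and $(r_i,1)$. If $Q$ is trivial then $M_Q=F\times F$. If $Q$ is infinite and $F\to Q$ has nontrivial kernel, then $M_Q$ is not finitely presented \cite{Gr}. Fix an embedding $F\subset\SL(2,\Z)$, so that $F\times F\subset\Sp(4,\Z)$.

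Fix one representation from Proposition \ref{p:four}. By passing to a cyclic cover we obtain, effectively, a faithful maximal $\rho$ on a surface $\Sigma_h$ with $h-1\geq k+4$. Regard $\Sigma_{h-1}$ as the boundary of a handlebody. A tuple $w\in(F\times F)^{h-1}$ defines a representation of the handlebody group, and hence a representation $\rho_w$ of $\pi_1\Sigma_{h-1}$. Its flat bundle extends over the handlebody, so $\tau(\rho_w)=0$.

Over $\Sigma_h\#\Sigma_{h-1}$ take the monodromy $\rho\oplus\rho\oplus1$ on the first summand and $1\oplus1\oplus\rho_w$ on the second. The base has Euler characteristic $4-4h$ and the Toledo number is $4h-4$. By \eqref{e:c}, the resulting $T^{12}$-bundle $X(w)$ is an aspherical Calabi--Yau manifold. A triangulation can be constructed from the monodromy matrices.

Let $w_Q$ be the list of the $k$ generators of $M_Q$, and $w_0$ the list of the four standard generators of $F\times F$. Pad both with identity entries to length $h-1$.

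Suppose $Q$ is trivial. Nielsen moves turn four identity entries of $w_Q$ into the standard generators, and these can then be used to erase the original entries. So $w_Q$ and $w_0$ are Nielsen equivalent. Each Nielsen move is induced by a diffeomorphism of the handlebody fixing a boundary disk. Therefore $X(w_Q)$ and $X(w_0)$ are diffeomorphic.

Suppose $Q$ is nontrivial. The fiber group $\Z^{12}$ is the largest abelian normal subgroup of $\pi_1X(w)$. Hence the image of the conjugation action on it is an invariant of $\pi_1X(w)$. For $w_0$ this image is $\pi_1\Sigma_h\times F\times F$, which is finitely presented. For $w_Q$ it is $\pi_1\Sigma_h\times M_Q$, which retracts onto $M_Q$ and so is not finitely presented. The two manifolds are thus not homotopy equivalent.

An algorithm for either problem would therefore decide whether $Q$ is trivial.
\end{proof}

\section{The converse}

It remains to show that (2) implies (1) in Theorem \ref{thm:main}.

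\begin{proof}
Let $\omega$ be as in (2). A translation invariant form on a torus is determined by its cohomology class. The class of $\omega$ on the fibers is locally constant and invariant under monodromy. So the restrictions of $\omega$ to the fibers all come from a single $\rho$-invariant symplectic form $\omega_0$ on $\R^4$, and the vertical tangent bundle is $p^*V_\rho$ as a symplectic bundle.

Its symplectic orthogonal complement projects isomorphically onto $T\Sigma$. Orient $\Sigma$ so that this projection preserves orientation. Evaluating $c_1(X_\rho)$ on the zero section gives
$$0=2-2h+\tau(\rho).$$
Thus $\tau(\rho)=2(h-1)$, and $\rho$ is maximal.
\end{proof}

\end{document}
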